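\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\bS}{\mathbb S}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Flag}{\operatorname{Flag}}
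\newcommand{\pr}{\operatorname{pr}}
\numberwithin{equation}{section}

\title[A counting proof of the Lagrangian construction]
{A Counting Proof of the Lagrangian Construction of $U(\mathfrak{gl}_{m|n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Yang's theorem that the convolution algebra of
the mixed Steinberg varieties is the Schur superalgebra $S(m|n,r)$.
Admissible matrices count both the homomorphisms between certain
semisimple perverse sheaves and the homomorphisms between signed
permutation modules. We show that this equality of dimensions already
forces the two algebras to be isomorphic. No convolution product has to
be computed, and no Springer representation is used.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Beilinson, Lusztig and MacPherson \cite{BLM} constructed the $q$-Schur
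algebras from pairs of partial flags over a finite field. Ginzburg
\cite{Gin}, \cite[Chapter~4]{CG} found the counterpart for ordinary Schur
algebras, in which functions are replaced by Lagrangian cycles on
Steinberg varieties. Braverman and Gaitsgory \cite{BG} explained his
construction by Springer theory and the Fourier transform.

Yang \cite{Y} recently extended Ginzburg's construction to
$\mathfrak{gl}_{m|n}$. His varieties interpolate between cotangent bundles
of flag varieties and the partial resolutions of Borho and MacPherson
\cite{BM}. Their fiber products belong to a family studied by Douglass and
R\"ohrle \cite{DR04,DR08}, and the components of the expected dimension are
labelled by the admissible matrices of Du and Rui \cite{DuRui}.

We know of two ways to identify the resulting convolution algebra. The
proof in \cite[Section~3]{Y} starts from the realization of
$\Q\mathfrak S_r$ on the ordinary Steinberg variety. It then computes
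products of correspondences by clean intersection, identifies certain
idempotents, and proves a triangularity statement for the Bruhat order.
A shorter route, indicated in \cite[Remark~3.7]{Y}, quotes the
decomposition of partial Springer sheaves from \cite{BM}, which rests on
the decomposition theorem and the Springer correspondence. Both routes let
$\mathfrak S_r$ act geometrically and then determine how it acts.

\subsubsection{Overview}
In this paper we show that this step can be omitted. The convolution
algebra is the endomorphism algebra of a sum of semisimple perverse sheaves
$K_\alpha$. The Schur superalgebra is the endomorphism algebra of a sum of
signed permutation modules $M^\alpha$. Counting components on one side and
double cosets on the other gives
\begin{equation}\label{eq:gram}
\dim\Hom(K_\beta,K_\alpha)=\dim\Hom_{\mathfrak S_r}(M^\beta,M^\alpha).
\end{equation}
Thus $[M^\alpha]\mapsto[K_\alpha]$ defines an isometry of Grothendieck
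groups. It preserves vectors of norm one, so it matches simple objects and
their multiplicities, and the two algebras are isomorphic.

The idea behind this argument is classical. Steinberg \cite{St}, following
Frobenius, obtained irreducible characters of $\operatorname{GL}_r(\mathbb F_q)$
from those of $\mathfrak S_r$ by comparing inner products of permutation
characters. Our contribution is to apply it to the sheaves $K_\alpha$. We
also shorten the geometry. In particular, one explicit nilpotent operator
replaces the theory of induced orbits in \cite[Proposition~2.6]{Y}.

\subsection{The two algebras}\label{sec:setup}
Let $m,n\ge0$ with $m+n>0$, and let $r\ge1$. An index $1\le i\le m+n$ is
\emph{even}, written $\widehat i=0$, if $i\le m$. Otherwise it is
\emph{odd}, written $\widehat i=1$. Let $\Lambda$ be the set of
$\alpha\in\mathbb Z_{\ge0}^{m+n}$ with sum $r$; these are the elements
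$\lambda|\mu$ of \cite{Y}. Put $p_\alpha=\sum_{i>m}\alpha_i\bmod2$.

The group $W=\mathfrak S_r$ acts on the right on $(\Q^{m|n})^{\otimes r}$,
permuting the factors with Koszul signs. Let $M^\alpha$ be the weight space
of weight $\alpha$. It is induced from the character
$\boxtimes_i\sgn^{\widehat i}$ of the Young subgroup
$\mathfrak S_\alpha=\prod_i\mathfrak S_{\alpha_i}$. The Schur superalgebra is
$$
S(m|n,r)=\End_W\bigl((\Q^{m|n})^{\otimes r}\bigr)
=\bigoplus_{\alpha,\beta\in\Lambda}\Hom_W(M^\beta,M^\alpha),
$$
with the $(\alpha,\beta)$-summand in parity $p_\alpha+p_\beta$. Let $I_r$
be the kernel of the action of $U(\mathfrak{gl}_{m|n})$ on
$(\Q^{m|n})^{\otimes r}$.

Put $G=\operatorname{GL}_r(\C)$. Write $\N_k$ for the nilpotent cone of
$\mathfrak{gl}_k(\C)$, and $\N=\N_r$. Let $\F_\alpha$ be the variety of flags
$0=F_0\subset\dots\subset F_{m+n}=\C^r$ with $\dim F_i/F_{i-1}=\alpha_i$.
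Define
$$
E_\alpha=\{(x,F)\in\N\times\F_\alpha\mid
xF_i\subset F_{i-1}\text{ for even }i,\ \ xF_i\subset F_i\text{ for odd }i\},
$$
with projection $\pi_\alpha:E_\alpha\to\N$. Let $U_\alpha\subset E_\alpha$ be
the open set where $x$ is regular on $F_i/F_{i-1}$ for all odd $i$.

Let $\tF_\alpha$ be the flag variety obtained by splitting every odd part of
$\alpha$ into ones. Its cotangent bundle consists of the pairs
$(x,\widetilde F)$ such that $x$ maps each step of $\widetilde F$ into the
previous one. Forgetting the extra steps gives a proper map
$\varpi_\alpha:T^*\tF_\alpha\to E_\alpha$. A regular nilpotent operator
preserves only one complete flag, formed by the kernels of its powers.
Hence $\varpi_\alpha$ is an isomorphism over $U_\alpha$, and $U_\alpha$
inherits a symplectic form $\omega_\alpha$.

Finally, put
$$
d_\alpha=r(r-1)-2\sum_{i\le m}\binom{\alpha_i}2,\qquad
D_{\alpha,\beta}=\frac{d_\alpha+d_\beta}2,\qquad
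Z_{\alpha,\beta}=E_\alpha\times_\N E_\beta,
$$
$$
\bS_{\alpha,\beta}=H^{\BM}_{d_\alpha+d_\beta}(Z_{\alpha,\beta};\Q),\qquad
\bS=\bigoplus_{\alpha,\beta\in\Lambda}\bS_{\alpha,\beta}.
$$
The $Z_{\alpha,\beta}$ are the \emph{mixed Steinberg varieties}. We give
$\bS_{\alpha,\beta}$ the parity $p_\alpha+p_\beta$. Convolution
$\bS_{\alpha,\beta}\otimes\bS_{\beta,\gamma}\to\bS_{\alpha,\gamma}$ is defined
in~\eqref{eq:convolution}, and blocks with different middle indices
multiply to zero.

\subsection{Main result}
Let $A=(a_{ij})$ be a matrix of nonnegative integers with row sums $\alpha$
and column sums $\beta$. A pair $(F,F')\in\F_\alpha\times\F_\beta$ has
relative position $A$ if there is a decomposition
\begin{equation}\label{eq:splitting}
\C^r=\bigoplus_{i,j}V_{ij},\qquad\dim V_{ij}=a_{ij},\qquad
F_k=\bigoplus_{i\le k}\bigoplus_jV_{ij},\qquad
F'_l=\bigoplus_i\bigoplus_{j\le l}V_{ij}.
\end{equation}
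These pairs form a $G$-orbit $\mathcal O_A$, and each orbit arises from
exactly one $A$ \cite{BLM}. Let $Z_A$ be the part of $Z_{\alpha,\beta}$ lying
over $\mathcal O_A$. The matrix $A$ is \emph{admissible} if all entries
$a_{ij}$ with $\widehat i\ne\widehat j$ are $0$ or $1$. We prove the main
theorem of \cite{Y}, which reads as follows.

\begin{introthm}[Yang]\label{thm:main}
Let $\alpha,\beta\in\Lambda$, and let $A$ range over the matrices above.
\begin{enumerate}
\item $E_\alpha$ is an irreducible, rationally smooth variety of dimension
$d_\alpha$. The map $\pi_\alpha$ is projective, and semismall onto its image
(Lemma~\ref{lem:E} and Corollary~\ref{cor:basis}).
\item The stratum $Z_A$ is irreducible, of dimension
$D_{\alpha,\beta}-\sum_{\widehat i\ne\widehat j}\binom{a_{ij}}2$. The space
$\bS_{\alpha,\beta}$ has the basis $\{[\overline{Z_A}]\mid A\text{ admissible}\}$
(Proposition~\ref{prop:dimension} and Corollary~\ref{cor:basis}).
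\item The stratum $Z_A$ meets $U_\alpha\times U_\beta$ exactly when $A$ is
admissible. In that case $\overline{Z_A}\cap(U_\alpha\times U_\beta)$ is
Lagrangian with respect to $\pr_1^*\omega_\alpha-\pr_2^*\omega_\beta$
(Proposition~\ref{prop:lagrangian}).
\item Under convolution, $\bS$ is an associative superalgebra with unit, and
$$
U(\mathfrak{gl}_{m|n})/I_r\simeq\bS\simeq S(m|n,r)
$$
as superalgebras (Theorem~\ref{thm:schur} and Corollary~\ref{cor:enveloping}).
\end{enumerate}
\end{introthm}

Beyond this statement, \cite[Theorem~3.8]{Y} gives a formula for one
particular isomorphism $\bS\simeq S(m|n,r)$. We do not rederive that formula.
Remark~\ref{rem:unique} shows that our isomorphism agrees with it up to an
even inner automorphism.

\subsection{Conventions and organization}
Varieties are complex and reduced, coefficients are rational, and functors
on sheaves are derived. An irreducible variety $E$ of dimension $d$ is
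\emph{rationally smooth} if its local homology groups are those of $\C^d$.
In that case $[E]$ is an isomorphism from $\Q_E[2d]$ to the dualizing complex
$\mathbb D_E$, and $\IC(E)=\Q_E[d]$ \cite[Section~1]{BM}.

Besides the usual formalism of constructible sheaves, the proof uses three
general results.
\begin{enumerate}
\item[(I)] If $f:E\to Y$ is proper, then $f_*\IC(E)$ is a finite direct sum of
shifts of simple perverse sheaves
(\cite[Th\'eor\`eme~6.2.5]{BBD}; for rational coefficients see
\cite[Theorem~1.6.1]{dCM}).
\item[(II)] The simple $\Q W$-modules $S^\nu$, $\nu\vdash r$, have endomorphism
ring $\Q$. The permutation module on the cosets of $\mathfrak S_\nu$ contains
$S^\nu$ once, and its other constituents $S^\rho$ have $\rho$ dominating $\nu$
\cite[Theorems~4.12 and~4.13]{Ja}.
\item[(III)] The action map $U(\mathfrak{gl}_{m|n})\to S(m|n,r)$ is surjective
\cite{Ser,BR}. Surjectivity over $\C$ implies it over $\Q$.
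\end{enumerate}
The decomposition theorem~(I) is applied once, only to obtain
semisimplicity. Remark~\ref{rem:noDT} explains how to do without it. No
result of \cite{Y} is used.

Section~\ref{sec:geometry} proves parts (1)--(3) of Theorem~\ref{thm:main}
and counts both sides of~\eqref{eq:gram}. Section~\ref{sec:algebra} deduces
part~(4). Appendix~\ref{app} verifies that convolution is composition of
sheaf maps.

\section{Geometry of the mixed Steinberg varieties}\label{sec:geometry}

\subsection{The spaces $E_\alpha$}
The next fact is due to Borho and MacPherson \cite[Section~2.3]{BM}. We
include a form of their argument that needs no Weyl group action.

\begin{lemma}\label{lem:cone}
The cone $\N_k$ is rationally smooth.
\end{lemma}
\begin{proof}
Consider the pairs $(x,F)$ with $x\in\mathfrak{gl}_k$ and $F$ an $x$-stable
complete flag. The projection $g:(x,F)\mapsto x$ is a proper map of degree
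$k!$ between smooth varieties of equal dimension. So the composite
$\Q\to g_*\Q\to\Q$ of the unit and the trace is multiplication by $k!$.

Put $d=\dim\N_k$, and let $\pi:T^*\Flag(\C^k)\to\N_k$ be the restriction of
$g$. By base change, $\Q_{\N_k}[d]$ is a direct summand of $K=\pi_*\Q[d]$. It
is indecomposable because $\N_k$ is connected. Since $K$ is self-dual,
$\mathbb D_{\N_k}[-d]$ is also an indecomposable summand of $K$. Both summands
are nonzero on the regular orbit, where $K$ has rank one. By the
Krull--Schmidt theorem they are isomorphic. The lemma follows, since the
stalks of $\mathbb D_{\N_k}$ are the local homology groups.
\end{proof}

\begin{lemma}\label{lem:E}
The map $\pi_\alpha$ is projective, and $E_\alpha$ is irreducible and
rationally smooth of dimension
\begin{equation}\label{eq:d}
2\dim\F_\alpha+2\sum_{i\ \mathrm{odd}}\binom{\alpha_i}2=d_\alpha .
\end{equation}
\end{lemma}
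\begin{proof}
Projectivity holds because $E_\alpha$ is closed in $\N\times\F_\alpha$. The map
$E_\alpha\to\F_\alpha$ is locally trivial with fiber
$\mathfrak n\times\prod_{i\ \mathrm{odd}}\N_{\alpha_i}$, where $\mathfrak n$ is the
nilradical of the parabolic subalgebra of a flag. Each $\N_k$ is irreducible
of dimension $2\binom k2$, and
$\dim\mathfrak n=\dim\F_\alpha=\binom r2-\sum_i\binom{\alpha_i}2$. Now apply
Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Dimensions of the strata}
As in \cite[Section~2.3]{Y}, we describe the fiber of $Z_A\to\mathcal O_A$ by
block matrices.

\begin{proposition}\label{prop:dimension}
The variety $Z_A$ is irreducible, and
$\dim Z_A=D_{\alpha,\beta}-\sum_{\widehat i\ne\widehat j}\binom{a_{ij}}2$.
\end{proposition}
\begin{proof}
Fix $(F,F')\in\mathcal O_A$ and a decomposition~\eqref{eq:splitting}. Let
$\mathfrak p,\mathfrak p'$ be the parabolic subalgebras of the two flags and
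$\mathfrak n,\mathfrak n'$ their nilradicals. An element of
$\mathfrak p\cap\mathfrak p'$ consists of blocks $V_{kl}\to V_{ij}$ with
$i\le k$ and $j\le l$. It is block triangular for the lexicographic order, so
it is nilpotent if and only if its diagonal blocks are. It acts on
$F_i/F_{i-1}$ through the blocks with $i=k$, and on $F'_j/F'_{j-1}$ through
those with $j=l$.

Put $c_{ij}=\binom{a_{ij}}2$, so that
$\sum_{j<l}a_{ij}a_{il}=\binom{\alpha_i}2-\sum_jc_{ij}$. The fiber of $Z_A$ over
$(F,F')$ is then given by the following independent conditions.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
blocks&condition&total dimension\\
\midrule
$i<k,\ j<l$&free&$\dim(\mathfrak n\cap\mathfrak n')$\\
$i=k,\ j<l$&free if $i$ is odd, else zero&
$\sum_i\widehat i\,\bigl(\binom{\alpha_i}2-\sum_jc_{ij}\bigr)$\\
$i<k,\ j=l$&free if $j$ is odd, else zero&
$\sum_j\widehat j\,\bigl(\binom{\beta_j}2-\sum_ic_{ij}\bigr)$\\
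$i=k,\ j=l$&nilpotent if $i,j$ are both odd, else zero&
$2\sum_{i,j}\widehat i\,\widehat j\,c_{ij}$\\
\bottomrule
\end{tabular}
\end{center}
The fiber is a product of an affine space and nilpotent cones. So it is
irreducible, and hence so is its $G$-saturation $Z_A$.

The space $\mathfrak n\cap\mathfrak n'$ is the orthogonal complement of
$\mathfrak p+\mathfrak p'$ for the trace form, and
$\dim\mathcal O_A=r^2-\dim(\mathfrak p\cap\mathfrak p')$. Therefore
$\dim\mathcal O_A+\dim(\mathfrak n\cap\mathfrak n')=\dim\F_\alpha+\dim\F_\beta$.
Adding the last three rows of the table and using~\eqref{eq:d}, we get
$$
\dim Z_A=\frac{d_\alpha+d_\beta}2
-\sum_{i,j}\bigl(\widehat i+\widehat j-2\,\widehat i\,\widehat j\,\bigr)c_{ij}.
$$
The coefficient of $c_{ij}$ is $1$ if $\widehat i\ne\widehat j$ and $0$
otherwise.
\end{proof}

\begin{corollary}\label{cor:basis}
The space $\bS_{\alpha,\beta}$ has the basis
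$\{[\overline{Z_A}]\mid A\text{ admissible}\}$, and $\pi_\alpha$ is semismall
onto its image.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:dimension}, $\dim Z_{\alpha,\beta}\le D_{\alpha,\beta}$,
and the components of dimension $D_{\alpha,\beta}$ are the $\overline{Z_A}$ with
$A$ admissible. This gives the basis. The bound
$\dim Z_{\alpha,\alpha}\le d_\alpha$ gives
\begin{equation}\label{eq:semismall}
\dim\{x\in\N\mid\dim\pi_\alpha^{-1}(x)\ge k\}\le d_\alpha-2k\qquad(k\ge0),
\end{equation}
which is semismallness.
\end{proof}

\subsection{Lagrangian strata}

\begin{proposition}\label{prop:lagrangian}
Put $U=U_\alpha\times U_\beta$. Then $Z_A\cap U\ne\varnothing$ exactly when $A$
is admissible, and in that case $\overline{Z_A}\cap U$ is Lagrangian for
$\pr_1^*\omega_\alpha-\pr_2^*\omega_\beta$.
\end{proposition}
\begin{proof}
Regard $U$ as an open subset of $T^*\tF_\alpha\times T^*\tF_\beta$. A covector
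$(x,x')$ is conormal to the $G$-orbit through its base point if and only if
$x+x'=0$. So, after negating the second covector, $Z_{\alpha,\beta}\cap U$ is
open in the union of the conormal bundles of the finitely many $G$-orbits in
$\tF_\alpha\times\tF_\beta$. Each of these orbits lies over a single
$\mathcal O_A$. Hence $Z_A\cap U$ is a finite union of locally closed Lagrangian
submanifolds of $U$, each of dimension $D_{\alpha,\beta}$.

If this union is nonempty, Proposition~\ref{prop:dimension} shows that $A$ is
admissible and that each nonempty piece is dense in $\overline{Z_A}$. Thus
$\overline{Z_A}\cap U$ is Lagrangian.

Conversely, let $A$ be admissible, and fix a decomposition~\eqref{eq:splitting}.
Choose an ordered basis of each $V_{ij}$, and concatenate these bases in the
lexicographic order of $(i,j)$. A basis vector of $V_{ij}$ is said to lie in
row $i$ and column $j$. Let $y$ send each basis vector in an odd row to its
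predecessor in that row, if it has one, and let $y$ kill all other basis
vectors. Define $y'$ in the same way with columns, and put
$$
x=y+y'.
$$
This operator is strictly triangular and preserves $F$ and $F'$.

The quotient $F_i/F_{i-1}$ has row $i$ as a basis. On it, $y'$ sends a basis
vector of $V_{ij}$ to its predecessor in $V_{ij}$ if $j$ is odd and such a
predecessor exists, and to zero otherwise. If $i$ is even, then $a_{ij}\le1$ for
odd $j$, so both $y$ and $y'$ act by zero. If $i$ is odd, then $x$ sends every
vector of the row except the first to $1$ or $2$ times its predecessor, so it is
regular nilpotent. The same reasoning applies to the columns. Hence
$(x,F,F')\in Z_A\cap U$.
\end{proof}

\subsection{Signed permutation modules}
The corresponding count for $W$ is well known; see \cite{DuRui}.

\begin{lemma}\label{lem:mackey}
The dimension of $\Hom_W(M^\beta,M^\alpha)$ is the number of admissible matrices
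with row sums $\alpha$ and column sums $\beta$.
\end{lemma}
\begin{proof}
The double cosets $\mathfrak S_\alpha w\mathfrak S_\beta$ correspond to all
matrices $A$ with these sums, and
$\mathfrak S_\alpha\cap w\mathfrak S_\beta w^{-1}\simeq\prod_{i,j}\mathfrak S_{a_{ij}}$.
By Mackey's formula, the dimension is the number of double cosets for which the
two inducing characters agree on this intersection. On $\mathfrak S_{a_{ij}}$
they are $\sgn^{\widehat i}$ and $\sgn^{\widehat j}$. These agree if and only if
$\widehat i=\widehat j$ or $a_{ij}\le1$.
\end{proof}

\section{Identification of the convolution algebra}\label{sec:algebra}

\subsection{The sheaves $K_\alpha$}
Put $K_\alpha=\pi_{\alpha*}\Q_{E_\alpha}[d_\alpha]$. By Lemma~\ref{lem:E}, this is
the direct image of $\IC(E_\alpha)$ under a proper map, so it is self-dual. By
\eqref{eq:semismall} it satisfies the support condition, so it is perverse. By
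(I) it is therefore a semisimple perverse sheaf.

Proposition~\ref{prop:composition} gives isomorphisms
\begin{equation}\label{eq:hom}
\bS_{\alpha,\beta}\simeq\Hom(K_\beta,K_\alpha)
\end{equation}
that turn convolution into composition and $1_\alpha=[\Delta_{E_\alpha}]$ into the
identity of $K_\alpha$. Hence $\bS$ is associative with unit $\sum_\alpha1_\alpha$.
It is a superalgebra because
$(p_\alpha+p_\beta)+(p_\beta+p_\gamma)=p_\alpha+p_\gamma$ modulo $2$. Finally,
\eqref{eq:hom}, Corollary~\ref{cor:basis} and Lemma~\ref{lem:mackey} together
prove~\eqref{eq:gram}.

\subsection{A rigidity lemma}
Let $\mathcal C$ be the category of finite-dimensional right $\Q W$-modules. Let
$\mathcal P$ be a $\Q$-linear abelian category with finite-dimensional Hom spaces,
in which every object is a finite direct sum of simple objects.

\begin{lemma}\label{lem:rigidity}
Let $M^\alpha\in\mathcal C$ and $K_\alpha\in\mathcal P$ be families of objects
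satisfying~\eqref{eq:gram}. Suppose that the classes $[M^\alpha]$ generate the
Grothendieck group $K_0(\mathcal C)$. Then there is a fully faithful $\Q$-linear
functor $\mathcal T:\mathcal C\to\mathcal P$ with
$\mathcal T(M^\alpha)\simeq K_\alpha$ for all $\alpha$.
\end{lemma}
\begin{proof}
Equip both Grothendieck groups with the form
$\langle[X],[Y]\rangle=\dim\Hom(X,Y)$. The simple objects form an orthogonal basis,
and their norms $\langle[X],[X]\rangle$ are positive integers. By~\eqref{eq:gram},
an integral combination of the $[K_\alpha]$ has the same norm as the corresponding
combination of the $[M^\alpha]$, so it vanishes whenever the latter does. Hence
$[M^\alpha]\mapsto[K_\alpha]$ extends to a homomorphism
$\phi:K_0(\mathcal C)\to K_0(\mathcal P)$, which preserves the forms.

By (II), $[S^\nu]$ has norm one. So $\phi[S^\nu]=\pm[L_\nu]$ for a simple object
$L_\nu$ with $\End(L_\nu)=\Q$. Some $M^\alpha$ contains $S^\nu$, and for this
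$\alpha$,
$$
\langle\phi[S^\nu],[K_\alpha]\rangle=\langle[S^\nu],[M^\alpha]\rangle>0 .
$$
Thus the sign is $+$. The $L_\nu$ are pairwise nonisomorphic, since their classes
are orthogonal. By Schur's lemma, the functor
$$
\mathcal T(M)=\bigoplus_{\nu\vdash r}\Hom_W(S^\nu,M)\otimes_\Q L_\nu
$$
is fully faithful. It induces $\phi$, so $\mathcal T(M^\alpha)$ and $K_\alpha$ have
the same class. By semisimplicity they are isomorphic.
\end{proof}

\subsection{The Schur superalgebra}

\begin{theorem}\label{thm:schur}
There is an isomorphism of superalgebras $\Phi:\bS\to S(m|n,r)$ that maps
$\bS_{\alpha,\beta}$ onto $\Hom_W(M^\beta,M^\alpha)$ and $1_\alpha$ to the projection
onto $M^\alpha$.
\end{theorem}
\begin{proof}
Inserting even parts equal to zero changes none of $E_\alpha$, $M^\alpha$ and
$p_\alpha$. An isomorphism as stated for a larger value of $m$ therefore restricts
to one for the given value, and we may assume that $m\ge r$.

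Every partition $\nu\vdash r$, placed in the even positions, is now an element of
$\Lambda$, and $M^\nu$ is the ordinary permutation module. By the unitriangularity
in (II), these modules give a $\mathbb Z$-basis of $K_0(\mathcal C)$. So
Lemma~\ref{lem:rigidity} applies, with $\mathcal P$ the category of semisimple
perverse sheaves on $\N$. Choosing isomorphisms $\mathcal T(M^\alpha)\simeq K_\alpha$,
we obtain linear bijections
$$
\bS_{\alpha,\beta}\simeq\Hom(K_\beta,K_\alpha)\simeq\Hom_W(M^\beta,M^\alpha)
$$
that respect products and identities. Both ends have parity $p_\alpha+p_\beta$.
\end{proof}

\begin{corollary}\label{cor:enveloping}
There is an isomorphism of superalgebras $U(\mathfrak{gl}_{m|n})/I_r\simeq\bS$.
\end{corollary}
\begin{proof}
By (III), $U(\mathfrak{gl}_{m|n})/I_r\simeq S(m|n,r)$. Compose with $\Phi^{-1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The two remarks below are not
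needed for it.

\begin{remark}\label{rem:unique}
The isomorphism $\Phi$ is unique up to conjugation by an element of
$\prod_\alpha\operatorname{Aut}_W(M^\alpha)$. Indeed, two such isomorphisms differ by
an automorphism of $S(m|n,r)$ that fixes the weight projections. The simple
$S(m|n,r)$-modules have distinct formal characters \cite{BR}, so this automorphism
preserves each matrix factor. By the Skolem--Noether theorem it is conjugation by a
unit, and this unit commutes with the weight projections. In particular, $\Phi$ is
conjugate in this sense to the isomorphism of \cite[Theorem~3.8]{Y}.
\end{remark}

\begin{remark}\label{rem:noDT}
Let $X=T^*\Flag(\C^r)$, and let $K_X$ be the sheaf $K_\alpha$ for $\alpha=(1^r)$. The
classical isomorphism $\End(K_X)\simeq\Q W$ \cite[Theorem~3.4.1]{CG} is the starting
point of \cite{Y}, whereas here it is a special case of Theorem~\ref{thm:schur}. If
one takes it as known, then (I) can be avoided, as follows.

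Put $T=T^*\tF_\alpha$ and $K_T=(\pi_\alpha\varpi_\alpha)_*\Q_T[d_\alpha]$. The map
$\varpi_\alpha$ is proper and birational, and $E_\alpha$ is rationally smooth. So the
unit and the trace make $K_\alpha$ a summand of $K_T$. Next, the projection
$f:T\times_{\tF_\alpha}\Flag(\C^r)\to T$ is a bundle with fiber
$\prod_{i\le m}\Flag(\C^{\alpha_i})$. Its source has a closed embedding $j$ into $X$,
whose normal bundle is the relative cotangent bundle of $f$. The Gysin maps
$j_*f^*:K_T\to K_X$ and $f_*j^*:K_X\to K_T$ therefore compose to the Euler number
$\pm\prod_{i\le m}\alpha_i!\ne0$ (compare \cite[Proposition~3.2]{Y}).

Thus every $K_\alpha$ is a summand of $K_X$. The summands of finite sums of copies of
$K_X$ form a category equivalent to that of finitely generated projective
$\Q W$-modules. It is semisimple by Maschke's theorem, and may be used as
$\mathcal P$ in Lemma~\ref{lem:rigidity}.
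\end{remark}

\appendix
\section{Convolution and composition}\label{app}

For smooth spaces the result of this appendix is \cite[Theorem~8.6.7]{CG}, and for
rationally smooth ones it is \cite[Proposition~A.2]{Y}. We give a proof in the
bivariant notation of Fulton and MacPherson \cite[Part~I]{FM}.

\subsection{The convolution product}
For $f:S\to T$, put $H^k(S\to T)=\Hom(f_!\Q_S,\Q_T[k])$. In particular,
$H^{\BM}_k(S)=H^{-k}(S\to\pt)$. All classes below have even degree, and we suppress
shifts. We use the following standard operations.
\begin{enumerate}
\item[(a)] Classes $u$ for $S\to T$ and $v$ for $g:T\to R$ have the associative
product $u\cdot v=v\circ g_!(u)$, a class for $S\to R$.
\item[(b)] Classes pull back under base change, compatibly with products. We omit
pullbacks from the notation. For example, the exterior product of Borel--Moore
classes is $\mathsf U\boxtimes\mathsf V=\mathsf V\cdot\mathsf U$.
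\item[(c)] For a proper map $q:S'\to S$, precomposition with the unit $\Q\to q_*\Q$
defines $q_*:H^k(S'\to T)\to H^k(S\to T)$, and $q_*(u\cdot v)=(q_*u)\cdot v$.
\item[(d)] Classes $u$ for $S\to T$ and $v$ for $S'\to T$ satisfy $u\cdot v=v\cdot u$
as classes for $S\times_TS'\to T$. Both sides are $u\otimes v$ under the K\"unneth
isomorphism.
\end{enumerate}
If $E$ is irreducible and rationally smooth of dimension $d$, then
$\Q_E[2d]\simeq\mathbb D_E$ gives
\begin{equation}\label{eq:PD}
H^k(S\to E)\xrightarrow{\ \sim\ }H^{\BM}_{2d-k}(S),\qquad u\longmapsto u\cdot[E].
\end{equation}

Let $E_1,E_2,E_3$ be any three of the spaces $E_\alpha$. Use the corresponding
notation $\pi_i$, $d_i$, $K_i$, $Z_{ij}$, and note that each $d_i$ is even. Put
$Z_{123}=E_1\times_\N E_2\times_\N E_3$, with projection $q:Z_{123}\to Z_{13}$. By
\eqref{eq:PD}, there is a unique class $\delta$ for the diagonal
$E_2\to E_2\times E_2$ such that $\delta\cdot[E_2\times E_2]=[E_2]$. It pulls back to
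a class for $Z_{123}\to Z_{12}\times Z_{23}$. The convolution of
$\mathsf U\in H^{\BM}_{d_1+d_2}(Z_{12})$ and $\mathsf V\in H^{\BM}_{d_2+d_3}(Z_{23})$ is
\begin{equation}\label{eq:convolution}
\mathsf U*\mathsf V=q_*\bigl(\delta\cdot(\mathsf U\boxtimes\mathsf V)\bigr)
\in H^{\BM}_{d_1+d_3}(Z_{13}).
\end{equation}
Multiplication by $\delta$ is the Gysin map of the diagonal, so this is the product
used in \cite{Y}.

\subsection{Comparison with sheaf maps}

\begin{proposition}\label{prop:composition}
There are isomorphisms $H^{\BM}_{d_1+d_2}(Z_{12})\simeq\Hom(K_2,K_1)$ under which
convolution is composition and diagonal classes are identity maps.
\end{proposition}
\begin{proof}
Put $C_i=\pi_{i*}\Q$, and let $a,b$ be the projections of $Z_{12}$ to $E_1,E_2$.
Adjunction, the base change isomorphism $\pi_1^*\pi_{2*}\simeq a_*b^*$
and~\eqref{eq:PD} give
$$
\Hom(K_2,K_1)=\Hom(\pi_1^*C_2,\Q[d_1-d_2])=H^{d_1-d_2}(Z_{12}\to E_1)
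\simeq H^{\BM}_{d_1+d_2}(Z_{12}).
$$
When $E_1=E_2$, the identity map is adjoint to the counit $\pi_1^*C_1\to\Q$. Under
base change the counit is restriction to the diagonal, so its class is
$[\Delta_{E_1}]$.

Let $\varphi:K_2\to K_1$ and $\psi:K_3\to K_2$ be adjoint to $u:\pi_1^*C_2\to\Q$ and
$v:\pi_2^*C_3\to\Q$. Then $\psi=\pi_{2*}(v)\circ\eta$, where
$\eta:C_3\to\pi_{2*}\pi_2^*C_3$ is the unit. So $\varphi\psi$ is adjoint to
$$
u\circ\pi_1^*\pi_{2*}(v)\circ\pi_1^*(\eta).
$$
By base change, the first two factors compose to $u\circ a_*b^*(v)=v\cdot u$. The map
$\eta$ is pullback along $Z_{23}\to E_3$, pushed down to $\N$. Hence $\pi_1^*(\eta)$ is
pullback along $q$, pushed down to $E_1$. By (c), the class of $\varphi\psi$ is
$q_*(v\cdot u)\cdot[E_1]=q_*(v\cdot\mathsf U)$, where $\mathsf U=u\cdot[E_1]$.

It remains to show that $\delta\cdot(\mathsf U\boxtimes\mathsf V)=v\cdot\mathsf U$ for
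$\mathsf V=v\cdot[E_2]$. Along
$Z_{12}\times Z_{23}\to Z_{12}\times E_2\to Z_{12}\to\pt$ we have
$\mathsf U\boxtimes\mathsf V=v\cdot[E_2]\cdot\mathsf U$. Along
$E_2\to E_2\times E_2\xrightarrow{\pr_1}E_2$ we have $\delta\cdot[E_2]=1$, because both
sides have image $[E_2]$ under~\eqref{eq:PD}. Over $Z_{12}\times E_2$, the class
$\delta$ pulls back to a class for the graph of $b$. Applying (d) over this base gives
\[
\delta\cdot v\cdot[E_2]\cdot\mathsf U=v\cdot\delta\cdot[E_2]\cdot\mathsf U
=v\cdot\mathsf U.\qedhere
\]
\end{proof}

\end{document}
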